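\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\ba}{\backslash}
\newcommand{\Ot}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norma}[1]{\|{#1}\|_1}

\title[Strong isospectrality and finitely many operators]{Strong isospectrality is not determined by finitely many operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge5$ and $N\ge1$ we construct arbitrarily large families of closed locally symmetric $n$-manifolds that are isospectral for every natural strongly elliptic operator on forms and on tensors of rank at most $N$, but not for the Bochner Laplacian on traceless symmetric tensors of rank $N+1$.
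Thus no finite collection of operators detects strong isospectrality.
The method also gives connected flat manifolds that are $p$-isospectral for all $p$ and not strongly isospectral.
Spherical space forms behave in the opposite way: in each odd dimension, the spectrum of a single Laplacian determines them up to strong isospectrality, and determines a lens space among them up to isometry.
Finally, we prove a conjecture of Lauret, Miatello and Rossetti on $\tau$-isospectrality.
\end{abstract}

\maketitle

\section{Introduction}

Two closed Riemannian manifolds are called strongly isospectral when each natural strongly elliptic operator, on each natural vector bundle, has the same spectrum on both.
This is an infinite list of conditions, and one would like to know how much of the list is needed.
Sunada's method \cite{Su} verifies all of them at once (see \cite{DG}, \cite{Pe1}).
The Laplacian on functions is not enough, by examples of C.~Gordon \cite{Go} and A.~Ikeda \cite{Ik}.
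The question whether the Hodge-Laplace operators in all degrees are enough (see \cite[p.~323]{Wo2}) was answered by Lauret, Miatello and Rossetti \cite{LMR}.
They found lens spaces that are $p$-isospectral for all $p$ and not strongly isospectral, and deduced examples in every dimension $n\ge5$.
Their construction was extended in \cite{DD}.
The same phenomenon occurs for disconnected flat orbifolds \cite{DR} and for hyperbolic $3$-orbifolds \cite{BP}; see also \cite{Co} for the spectrum on functions of non-cyclic spherical space forms.
These results concern differential forms.
They leave open whether a few more operators, such as the Lichnerowicz Laplacian on symmetric $2$-tensors, would restore the implication.

In this paper we show that, in each dimension $n\ge5$, no finite collection of operators restores it, and that for spherical space forms a single operator does.
To our knowledge both statements are new, apart from the three-dimensional case of the second \cite{LM2}.

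We proceed as follows.
Let $A$ be a finite abelian group of isometries of a manifold $X$, and let $\nu:A\to\Z$ have sum zero and depend only on the cyclic subgroup generated by its argument.
In Theorem~\ref{thm3:transfer} we attach to $\nu$ connected manifolds $M_0,\dots,M_J$, which are flat $X$-bundles over a common base.
If $\chi\otimes\psi$ is the character of an eigenspace on their common cover, then the multiplicities on $M_j$ and $M_0$ differ by
\begin{equation*}
j\,c\,\big(\psi(h_1)-\psi(h_0)\big)\sum_{a\in A}\nu(a)\chi(a),
\end{equation*}
where the constant $c>0$ and the group elements $h_0,h_1$ are fixed.
Hence a linear relation among characters, with coefficients of either sign, yields connected isospectral manifolds.

In Section~\ref{sec:families} we find relations that hold for all representations of $\SO(4)$ occurring in tensors of rank at most $N$ on $S^3$, and fail in rank $N+1$.
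They lead to the main result, Theorem~\ref{thm6:main}: for all $n\ge5$ and $N\ge1$ there are arbitrarily large families of closed $n$-manifolds that are isospectral for \emph{every} natural operator on forms and on tensors of rank at most $N$, and are pairwise not strongly isospectral.
The case $N=1$ recovers the existence theorem of \cite{LMR} with different examples.
In higher dimensions even infinite collections of bundles fail.
For instance, if $n\ge7$, forms of all degrees together with symmetric tensors of all ranks do not suffice (Theorem~\ref{thm6:infinite}).
We also obtain connected flat manifolds, and manifolds of dimension four, that are $p$-isospectral for all $p$ and not strongly isospectral (Theorem~\ref{thm6:flat}).

Section~\ref{sec:finiteness} contains the positive result.
If the highest weight of an irreducible representation $\tau$ of $\SO(2m-1)$ avoids finitely many hyperplanes, which depend only on $m$, then any two $\tau$-isospectral spherical space forms of dimension $2m-1$ are strongly isospectral (Theorem~\ref{thm4:one}).
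Lauret and Miatello showed that, for infinitely many $\tau$, the $\tau$-spectrum determines the multiplicities of the representations containing $\tau$ \cite{LM2}.
Here it determines the multiplicities of all representations of $\Ot(2m)$, with no bound on the order of the fundamental group.
Freeness of the action is essential, since for spherical orbifolds no finite collection of operators suffices (Proposition~\ref{prop4:orbifolds}).

In Section~\ref{sec:tau} we prove the conjecture with which \cite{LMR} ends: $L(49;1,6,15)$ and $L(49;1,6,20)$ are $\tau$-isospectral for only finitely many irreducible $\tau$.
The analogous statement for their next pair, of order $64$, turns out to be false.

\section{Preliminaries}\label{sec:prelim}

Manifolds are closed and connected, and vector bundles are complex.
If $\nu$ is a finitely supported function on a group, we write $\nu(F)=\sum_g\nu(g)F(g)$.

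\subsection{Natural bundles and operators}
A \emph{natural bundle} on Riemannian $n$-manifolds is one associated to the orthonormal frame bundle by a finite dimensional representation of $\Ot(n)$.
An \emph{operator} will always be a natural strongly elliptic differential operator on such a bundle.
We use only two properties of operators: they commute with local isometries, and they have discrete spectrum with finite dimensional generalized eigenspaces.
In particular, if a finite group acts freely by isometries, the generalized eigenspaces on the quotient are the invariant parts of those upstairs.

The Bochner Laplacian $\nabla^*\nabla$ is an operator on every natural bundle $E$.
For an isometry $g$ and $t>0$ we put $Z_E(g)=\Tr(g\,e^{-t\nabla^*\nabla})$, a real analytic function of $t$.
When $E$ is the trivial line bundle on a manifold $Y$ we write $Z_Y(g)$.

\begin{defi}
Let $1\le r<n/2$ and $N\ge0$.
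A natural bundle has \emph{type $(r,N)$} if every $\SO(n)$-irreducible constituent of its fiber has highest weight $(\lambda_1,\lambda_2,\dots)$ with $\lambda_r\le N$.
\end{defi}

Tensors of rank at most $N$ have type $(1,N)$, and so do tensor products of $N$ bundles of forms of arbitrary degrees.
Any finite collection of natural bundles has type $(1,N)$ for some $N$.
All bundles of forms and of symmetric tensors have type $(2,1)$.

We recall that restriction from $\SO(k+1)$ to $\SO(k)$ is multiplicity free and is given by interlacing of highest weights \cite[\S8.1]{GW}.
Consequently, if the highest weight $\mu$ of $\SO(k)$ occurs in the restriction of the highest weight $\lambda$ of $\SO(n)$, then
\begin{equation}\label{eq2:branching}
|\mu_i|\le|\lambda_i|\qquad\text{for }1\le i\le k/2.
\end{equation}

\subsection{Odd-dimensional spheres}
Let $m\ge2$, $G=\SO(2m)$ and $K=\SO(2m-1)$, so that $G/K=S^{2m-1}$.
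Let $T$ be the standard maximal torus of $G$, let $T[q]=\{g\in T:g^q=1\}$, and let $W$ be the group of all signed permutations of the rotation angles.
The conjugacy classes of $\Ot(2m)$ in $G$ meet $T$ in the orbits of $W$.

For $k\in\Z$ define the polynomial $P_k$ by $P_k(2\cos\theta)=2\cos k\theta$; it is monic of degree $|k|$ if $k\neq0$.
If $g\in G$ has rotation angles $\theta_1,\dots,\theta_m$, put $c_j=2\cos\theta_j$ and
\begin{equation}\label{eq2:chi}
\chi_l(g)=\frac{\det\big(P_{l_i}(c_j)\big)_{i,j}}{\prod_{i<j}(c_i-c_j)},\qquad l\in\Z^m.
\end{equation}
This is a symmetric polynomial in the $c_j$ with integer coefficients, and it is alternating in $l$.
Let $l_1>\dots>l_m\ge0$ and $\Lambda_i=l_i-m+i$.
By Weyl's formula, $\chi_l$ is the sum of the characters of $G$ with highest weights $(\Lambda_1,\dots,\Lambda_{m-1},\pm\Lambda_m)$, counted twice if $\Lambda_m=0$.
The $\chi_l$ span the symmetric polynomials in the $c_j$.
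Hence $\nu(\chi_l)=0$ for all $l$ if and only if $\nu$ has sum zero on every conjugacy class of $\Ot(2m)$.

Let $S_i$ be the shift $l_i\mapsto l_i+1$, acting on functions of $l$.
For every $g$ and $i$ we have the linear recurrence
\begin{equation}\label{eq2:recurrence}
\det(S_i-g)\,\chi_l(g)=0.
\end{equation}
This is clear from \eqref{eq2:chi} when the $c_j$ are distinct, and follows in general by continuity.

We identify an irreducible representation $\tau$ of $K$ with its highest weight $(\tau_1,\dots,\tau_{m-1})$.
It defines the natural bundle $E_\tau$ of traceless tensors of symmetry type $\tau$, and we abbreviate $Z_\tau=Z_{E_\tau}$.
On $E_\tau$ the Bochner Laplacian differs from the Casimir operator by a constant.
Two spherical space forms are \emph{$\tau$-isospectral} if this operator has the same spectrum on both.
Put $b_i=\tau_i+m-1-i$ and
\begin{equation*}
B_\tau=\{l'=(l_2,\dots,l_m)\in\Z^{m-1}: b_1\ge l_2>b_2\ge l_3>\dots> b_{m-1}\ge l_m\ge0\}.
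\end{equation*}
Frobenius reciprocity and the branching law give
\begin{equation}\label{eq2:heat}
Z_\tau(g)=e^{\kappa t}\sum_{l_1>b_1}\;\sum_{l'\in B_\tau}\epsilon(l')\,\chi_l(g)\,e^{-|l|^2t},
\end{equation}
where $\kappa$ depends only on $\tau$, and $\epsilon(l')$ is $\frac12$ if $l_m=0$ and $1$ otherwise.

\section{Isospectrality conditions for flat bundles}\label{sec:transfer}

Linear relations among spectra give disconnected isospectral spaces, as in \cite{DR}.
The aim of this section is to obtain connected ones.
We use a classical device from \cite{Su}, namely to make elements conjugate by embedding a group in a symmetric group, and we combine it with Artin's induction theorem in order to control which elements become conjugate.

\begin{defi}
Let $A$ be a finite abelian group.
A function $\nu:A\to\Z$ is \emph{balanced} if it is nonzero, $\nu(a)$ depends only on the subgroup generated by $a$, and $\sum_a\nu(a)=0$.
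\end{defi}

\begin{prop}\label{prop3:groups}
Let $\nu$ be a balanced function on $A$ and let $J\ge1$.
There exist a finite symmetric group $H=\Sym(\Omega)$, nontrivial elements $h_0,h_1\in H$ with different numbers of fixed points, a subgroup $Q\subset H$, homomorphisms $\rho_0,\dots,\rho_J:Q\to A$ and a constant $c>0$ such that
\begin{equation}\label{eq3:transfer}
\frac1{|Q|}\sum_{k\in Q}\big(F(\rho_j(k))-F(\rho_0(k))\big)\psi(k)
=j\,c\,\nu(F)\,\big(\psi(h_1)-\psi(h_0)\big)
\end{equation}
for every function $F$ on $A$, every class function $\psi$ on $H$ and every $j$.
\end{prop}

\begin{proof}
Let $q\ge2$ be the exponent of $A$ and write $\Z_q=\Z/q\Z$.
Let $\nu_\pm$ be the positive and negative parts of $\nu$, and put $u=J\sum_a\nu_+(a)=J\sum_a\nu_-(a)$.
For each $j$ choose a list $a_{j,1},\dots,a_{j,u}$ in which $a\in A$ occurs $j\nu_+(a)+(J-j)\nu_-(a)$ times.
Choose also a surjective homomorphism $\sigma:\Z_q^w\to A$.
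We set
$$
Q=\Z_q^u\times\Z_q^w,\qquad
\rho_j(x,y)=\sigma(y)\prod_{i=1}^u a_{j,i}^{x_i},
$$
and $\mathcal S=\{(se_i,0):s\in\Z_q^\times,\ 1\le i\le u\}$, where the $e_i$ are the standard basis vectors.
The elements $h_1=(e_1,0)\in\mathcal S$ and $h_0=(0,e_1)\notin\mathcal S$ both have order $q$.

If $\sigma(y_{j,i})=a_{j,i}$, then $\rho_j$ is the automorphism $(x,y)\mapsto(x,y+\sum_ix_iy_{j,i})$ of $Q$ followed by $(x,y)\mapsto\sigma(y)$.
Hence, for each $d$, the sum of $F(\rho_j(k))$ over the elements $k$ of order $d$ does not depend on $j$.
On the other hand, $\nu_\pm$ are invariant under $a\mapsto a^s$ for $s\in\Z_q^\times$, so
$$
\sum_{k\in\mathcal S}F(\rho_j(k))=\varphi(q)\big(j\nu_+(F)+(J-j)\nu_-(F)\big),
$$
where $\varphi$ is Euler's function.
Thus \eqref{eq3:transfer} will hold with $c=\varphi(q)/|Q|$, provided that the conjugacy class in $H$ of $k\in Q$ depends only on the order of $k$ and on whether $k\in\mathcal S$.
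Indeed, in that case $\psi|_Q$ is a function of the order plus $(\psi(h_1)-\psi(h_0))1_{\mathcal S}$.

It remains to construct $\Omega$.
Let $C$ run through the cyclic subgroups of $Q$.
The number of fixed points of $k$ on $Q/C$ is $[Q:C]1_C(k)$.
Since $\mathcal S$ is a union of sets of generators of cyclic subgroups, M\"obius inversion gives integers $n_C$ with
$|Q|1_{\mathcal S}=\sum_Cn_C[Q:C]1_C$.
Fix $n_0>\max|n_C|$ and let $\Omega$ be the disjoint union, over all $C$, of $n_0+n_C$ copies of $Q/C$.
The action of $Q$ on $\Omega$ is faithful, because $C=1$ occurs, and $k$ has
$$
n_0\sum_C[Q:C]1_C(k)+|Q|1_{\mathcal S}(k)
$$
fixed points.
The first term is invariant under the automorphisms of $Q$, which are transitive on the elements of any given order.
So it depends only on the order of $k$.
In particular $h_0$ and $h_1$ have different numbers of fixed points.
Finally, the cycle type of $k$ is determined by the numbers of fixed points of its $d$-th powers for $d\mid q$, and for $d>1$ these powers have order less than $q$ and lie outside $\mathcal S$.
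This gives the required property.
\end{proof}

We next produce the base of our bundles.

\begin{lemma}\label{lem3:base}
Let $H,h_0,h_1$ be as in Proposition~\ref{prop3:groups}.
There is a manifold $Y$ with a free isometric action of $H$ such that $Z_Y(h_1)\ne Z_Y(h_0)$.
One can take for $Y$ either a hyperbolic surface or a flat torus.
\end{lemma}

\begin{proof}
Let $\Sigma$ be an orientable surface of genus three.
Its fundamental group maps onto a free group of rank three, with a simple closed curve $\gamma$ going to a basis element.
Since $H$ has two generators, there is a surjection $\pi_1(\Sigma)\to H$ sending $\gamma$ to $h_1$.
By pinching $\gamma$ we obtain a hyperbolic metric for which $\gamma$ is, up to orientation, the only shortest closed geodesic (see \cite[Ch.~4]{Bu}).
Let $Y$ be the associated $H$-cover.
For $h\ne1$, the number $\delta(h)=\min_y d(y,hy)$ is the least length of a closed geodesic of $\Sigma$ that maps to the conjugacy class of $h$.
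As $h_0$ is not conjugate to $h_1^{\pm1}$, we have $\delta(h_1)<\delta(h_0)$.
Now $Z_Y(h)=\int_Yp_t(y,hy)\,dy$, where $p_t$ is the heat kernel, and Varadhan's formula \cite{Va} says that $-4t\log p_t\to d^2$ uniformly as $t\to0$.
Hence $-4t\log Z_Y(h)\to\delta(h)^2$, and $Z_Y(h_1)\neq Z_Y(h_0)$.

For the flat case, every finite group is the holonomy group of a closed flat manifold \cite{AK}, so $H$ acts freely and isometrically on a flat torus $Y_0$.
It also acts on $Y_1=\R^\Omega/\Z^\Omega$ by permuting coordinates.
The trace of $h$ on the first nonzero eigenspace of $Y_1$ is twice the number of fixed points of $h$, so $Z_{Y_1}(h_1)\ne Z_{Y_1}(h_0)$.
Since $Z_{Y_0\times Y_1}=Z_{Y_0}Z_{Y_1}$ and $Z_{Y_0}>0$, one of $Y_0$ and $Y_0\times Y_1$ has the required property.
\end{proof}

Multiplying $Y$ by a manifold on which $H$ acts trivially preserves the conclusion of the lemma.
We can now state our isospectrality criterion.
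In the spirit of \cite{Pe2}, it involves only those representations that occur in the bundle under consideration.

\begin{thm}\label{thm3:transfer}
Let $G$ be a compact group of isometries of a manifold $X$, let $A\subset G$ be a finite abelian subgroup and let $\nu$ be a balanced function on $A$.
With the data of Proposition~\ref{prop3:groups} and Lemma~\ref{lem3:base}, let $M_j$ be the quotient of $X\times Y$ by the free action $k(x,y)=(\rho_j(k)x,ky)$ of $Q$.
Let $E$ be a natural bundle.
\begin{enumerate}
\item[(i)] Suppose that $\nu(\chi)=0$ for the character $\chi$ of each irreducible representation of $G$ occurring in $L^2(X\times Y,E)$.
Then every operator on $E$ has the same spectrum on $M_0,\dots,M_J$.
\item[(ii)] Suppose that on $X\times Y$ there is a parallel $G\times H$-invariant decomposition $E=\bigoplus_{i\ge0}E_i\boxtimes E_i'$, where $E_0'$ is the trivial line bundle on $Y$, $\nu(Z_{E_0})\ne0$, and $\nu(Z_{E_i})=0$ for $i>0$.
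Then the spectra of the Bochner Laplacian on $E$ over $M_0,\dots,M_J$ are pairwise distinct.
\end{enumerate}
\end{thm}

\begin{proof}
A generalized eigenspace of an operator on $X\times Y$ is a representation of $G\times H$.
Its character is a sum of products $\chi\otimes\psi$, with $\chi$ as in (i) and $\psi$ a character of $H$.
The multiplicity on $M_j$ is the average of this character over the elements $(\rho_j(k),k)$, $k\in Q$.
By \eqref{eq3:transfer} it does not depend on $j$, which proves (i).

In (ii), the trace of $(a,h)\,e^{-t\nabla^*\nabla}$ on $X\times Y$ is $\sum_iZ_{E_i}(a)Z_{E_i'}(h)$.
By \eqref{eq3:transfer}, the heat traces on $M_j$ and $M_0$ differ by
$$
j\,c\,\nu(Z_{E_0})\,\big(Z_Y(h_1)-Z_Y(h_0)\big).
$$
The last two factors are nonzero real analytic functions of $t>0$, so their product is nonzero.
\end{proof}

\section{Finiteness conditions}\label{sec:finiteness}

In this section we ask when one bundle on the sphere detects all representations.
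We return to $G=\SO(2m)$.
Let $\nu$ be a finitely supported function on $G$ and put $f(l)=\nu(\chi_l)$.
By \eqref{eq2:recurrence} there is a unique decomposition
$$
f=\sum_\zeta f_\zeta,
$$
where $f_\zeta(l)$ is $\zeta^{l_1}$ times a polynomial in $l_1$ with coefficients depending on $l'$.
Only elements having the eigenvalue $\zeta$ contribute to $f_\zeta$.
The next lemma separates the strings of representations by their Casimir eigenvalues, following an idea of \cite{LM1}, \cite{LM2}.

\begin{lemma}\label{lem4:shells}
If $\nu(Z_\tau)=0$, then for every $\zeta$ and all $l_1,v\in\Z$ we have
\begin{equation}\label{eq4:shells}
\sum_{l'\in B_\tau,\;|l'|^2=v}\epsilon(l')\,f_\zeta(l_1,l')=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_0$ be the maximum of $|l'|^2$ on $B_\tau$; we may assume $0\le v\le v_0$.
If $l_1>b_1$ and $2l_1-1>v_0$, then all the terms of \eqref{eq2:heat} with $|l|^2=l_1^2+v$ have first coordinate $l_1$.
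So \eqref{eq4:shells}, with $f$ in place of $f_\zeta$, holds for all large $l_1$.
If an exponential polynomial vanishes for all large arguments, then each of its components vanishes identically.
\end{proof}

\begin{defi}
Let $R\ge1$ and $b=(b_1,\dots,b_{m-1})$.
We say that $\tau$ is \emph{$R$-generic} if $b_i-b_{i+1}\ge R$ for $1\le i\le m-2$, $b_{m-1}\ge R$, and the function $|l'|^2$ is injective on the cube $C=b-\{0,\dots,R-1\}^{m-1}$.
\end{defi}

The highest weights that are not $R$-generic lie on finitely many affine hyperplanes, since $|b-x|^2=|b-x'|^2$ is a linear equation in $b$.
For instance, $b_i=(mR^2)^{m-i}$ defines an $R$-generic $\tau$.

\begin{prop}\label{prop4:generic}
Suppose that, for each $\zeta$, the elements of the support of $\nu$ having the eigenvalue $\zeta$ lie in at most $d$ conjugacy classes of $\Ot(2m)$.
If $\tau$ is $2md$-generic and $\nu(Z_\tau)=0$, then $\nu(\chi_l)=0$ for all $l$.
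\end{prop}

\begin{proof}
Put $R=2md$, fix $\zeta$ and $l_1$, and let $u(l')=f_\zeta(l_1,l')$.
The projection onto the $\zeta$-component is a polynomial in $S_1$, so it commutes with the other shifts.
Hence $u$ is annihilated, in each variable, by the product of the characteristic polynomials of at most $d$ elements of $G$.
This is a linear recurrence of order at most $R$ with nonzero constant term.

Assume that $u\neq0$.
By the recurrences, $u$ does not vanish identically on the cube $C$, which is contained in $B_\tau$.
Let $v$ be the largest value of $|l'|^2$ at a point of $B_\tau$ where $u\ne0$, and let $l'$ be any such point with $|l'|^2=v$.
If $l_{i+1}\le b_i-R$ for some $i$, the recurrence gives a point where $u\ne0$, obtained by increasing $l_{i+1}$ by at most $R$.
That point lies in $B_\tau$ and has larger norm, which is impossible.
Thus $l'\in C$, and $l'$ is unique by genericity.
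Then \eqref{eq4:shells} has exactly one nonzero term, a contradiction.
\end{proof}

For free actions, the number $d$ is bounded in terms of the dimension.

\begin{lemma}\label{lem4:classes}
If a finite subgroup $\Gamma\subset G$ acts freely on $S^{2m-1}$, then its elements having a given eigenvalue $\zeta$ lie in at most $3m$ conjugacy classes of $\Ot(2m)$.
\end{lemma}

\begin{proof}
The Sylow subgroups of $\Gamma$, and of all its subgroups, are cyclic or generalized quaternion \cite[\S5.3]{Wo1}.
We claim that $\Gamma$ has at most three conjugacy classes of cyclic subgroups of a given order $q$.
Fix one such subgroup and let $D$ be its odd part.
Any other is conjugate to one with odd part $D$.
To see this, match the odd Sylow subgroups one at a time, applying Sylow's theorem in the centralizer of those already matched.
Then conjugate the $2$-part, within the centralizer of $D$, into a fixed Sylow $2$-subgroup of that centralizer.
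A cyclic or generalized quaternion $2$-group has at most three conjugacy classes of cyclic subgroups of a given order, and the claim follows.

By freeness, an element of $\Gamma$ has the same order as each of its eigenvalues.
Let $q$ be the order of $\zeta$, and let $g\in\Gamma$ have order $q$ and eigenvalues $\zeta^{\pm s_1},\dots,\zeta^{\pm s_m}$.
Then $g^a$ has the eigenvalue $\zeta$ only if $as_j\equiv\pm1\pmod q$ for some $j$.
Since $g^a$ and $g^{-a}$ are conjugate in $\Ot(2m)$, each cyclic subgroup of order $q$ contributes at most $m$ classes.
\end{proof}

Recall that two finite subgroups of $\Ot(2m)$ are \emph{almost conjugate} if they meet every conjugacy class in the same number of elements.
The following is our first main result.

\begin{thm}\label{thm4:one}
Let $m\ge2$ and let $\tau$ be $12m^2$-generic.
If two spherical space forms $\Gamma\ba S^{2m-1}$ and $\Gamma'\ba S^{2m-1}$ are $\tau$-isospectral, then $\Gamma$ and $\Gamma'$ are almost conjugate in $\Ot(2m)$, and the space forms are strongly isospectral.
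If one of them is a lens space, they are isometric.
\end{thm}

\begin{proof}
Both groups lie in $G$, since they act freely.
Let $\nu=|\Gamma|^{-1}1_\Gamma-|\Gamma'|^{-1}1_{\Gamma'}$.
The hypothesis says that $\nu(Z_\tau)=0$.
By Lemma~\ref{lem4:classes}, Proposition~\ref{prop4:generic} applies with $d=6m$, so $\nu$ has sum zero on every conjugacy class of $\Ot(2m)$.
The class of the identity gives $|\Gamma|=|\Gamma'|$, hence the groups are almost conjugate.
The generalized eigenspaces of any operator on the sphere are representations of $\Ot(2m)$, so their invariants under $\Gamma$ and $\Gamma'$ have equal dimensions.
If $\Gamma$ is cyclic, then $\Gamma'$ contains a conjugate of a generator of $\Gamma$, and the groups are conjugate.
\end{proof}

Nothing of this kind holds for orbifolds, whose spectra are defined by taking invariant sections.
To see this, we dilate the congruence lattices of \cite{LMR}.

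\begin{prop}\label{prop4:orbifolds}
For every $N$ there are two spherical orbifolds of dimension five that are isospectral for every operator on a bundle of type $(1,N)$ and are not strongly isospectral.
\end{prop}

\begin{proof}
Let $m=3$ and let $\Gamma,\Gamma'\subset T$ define the lens spaces $L(49;1,6,15)$ and $L(49;1,6,20)$.
Let $\mathcal L,\mathcal L'\subset\Z^3$ be the lattices of characters of $T$ that are trivial on them.
We use three facts from \cite[\S3, \S6, \S7]{LMR}.
The groups are not almost conjugate.
The lattices contain the same number of vectors $\mu$ with any given one-norm $\norma\mu$ and any given number of zero coordinates.
The multiplicity of a weight $\mu$ in the harmonic polynomials of a given degree depends only on $\norma\mu$.

Let $\Gamma_s=\{g\in T:g^s\in\Gamma\}$, whose lattice is $s\mathcal L$, and define $\Gamma_s'$ likewise.
Taking $s$-th powers shows that these groups are not almost conjugate.
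So the two orbifolds are not strongly isospectral, by Proposition~\ref{prop4:generic}.
It remains to show, for large $s$, that $\chi_l$ has the same average over both groups whenever $N+1\ge l_2>l_3\ge0$.

Expanding \eqref{eq2:chi} along the first row gives
$$
\chi_l=\sum_j\frac{P_{l_1}(c_j)\,F_j}{\prod_{i\ne j}(c_j-c_i)},
$$
where $F_j$ is a symmetric polynomial, depending only on $l'$, evaluated at the two variables other than $c_j$.
We can write $F_j=\sum_k\phi_kP_k(c_j)$, with $\phi_k$ symmetric in all three variables and independent of $j$.
As $P_{l_1}P_k=P_{l_1+k}+P_{l_1-k}$, it follows that $\chi_l$ is a sum of terms $\phi_k\eta$, where $\eta=\frac12\chi_{(l_1\pm k,1,0)}$ is zero or the character of a space of harmonic polynomials.

Only finitely many $\phi_k$ occur.
Choose $s$ larger than the absolute value of every coordinate of every weight $\xi$ of these.
For $\mu\in s\Z^3$ we then have
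$$
\norma{\mu-\xi}=\norma\mu-\sum_{\mu_i\ne0}\operatorname{sgn}(\mu_i)\xi_i+\sum_{\mu_i=0}|\xi_i|.
$$
Since $\phi_k$ is $W$-invariant, the coefficient of $\mu$ in $\phi_k\eta$ depends only on $\norma\mu$ and the number of zero coordinates of $\mu$.
The sums of these coefficients over $s\mathcal L$ and $s\mathcal L'$ are therefore equal, and they are the two averages of $\phi_k\eta$.
\end{proof}

\section{Families of balanced functions}\label{sec:families}

We now construct the relations to which Theorem~\ref{thm3:transfer} will be applied, beginning with an explicit family for $m=2$.
Let $D(x)=(x^2-1)(x^2-4)$, and for roots $x,y$ of $D$ put
$$
w(x,y)=\frac{72\,(x-y)^2}{D'(x)D'(y)}.
$$
These numbers are integers:
$$
\begin{array}{r|rrrr}
w&2&1&-1&-2\\ \hline
2&0&-1&9&-8\\
1&-1&0&-8&9\\
-1&9&-8&0&-1\\
-2&-8&9&-1&0
\end{array}
$$
Let $N\ge1$.
If $g\in T[6N]$ has angles $\theta_1,\theta_2$, then $x=2\cos N\theta_1$ and $y=2\cos N\theta_2$ are roots of $D$, and we define
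\begin{equation*}
\nu_N(g)=|xy|\,w(x,y).
\end{equation*}

\begin{prop}\label{prop5:explicit}
The function $\nu_N$ on $T[6N]\subset\SO(4)$ is balanced and $W$-invariant.
We have $\nu_N(\chi_l)=0$ whenever $0\le l_2\le N$, while
$$
\nu_N(\chi_{(3N,N+1)})=-576N^2.
$$
\end{prop}

\begin{proof}
The $W$-invariance is clear.
An integer $s$ prime to $6N$ is congruent to $\pm1$ modulo $6$, so $\nu_N(g^s)=\nu_N(g)$.
That $\nu_N$ has sum zero will be the case $l=(1,0)$, since $\chi_{(1,0)}=2$.

Let $R_x$ be the multiset of the $N$ roots of $P_N-x$.
For each root $x$ of $D$ there are $2/|x|$ angles $\alpha$ with $2\cos\alpha=x$.
As $\theta$ runs through the $N$ solutions of $N\theta\equiv\alpha\pmod{2\pi}$, the number $2\cos\theta$ runs through $R_x$.
Hence, by \eqref{eq2:chi} and the symmetry of $w$,
\begin{equation}\label{eq5:sum}
\nu_N(\chi_l)=8\sum_{x\ne y}w(x,y)\sum_{z\in R_x}P_{l_1}(z)\sum_{z'\in R_y}\frac{P_{l_2}(z')}{z-z'}.
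\end{equation}
Write $P_{l_2}P_N'=\sum_iU_iP_N^i$ with polynomials $U_i$ of degree less than $N$.
The remainder of $P_{l_2}P_N'$ modulo $P_N-y$ is $\sum_iU_iy^i$.
So, by partial fractions, the innermost sum in \eqref{eq5:sum} equals
$$
\frac{\sum_iU_i(z)y^i}{P_N(z)-y}=\sum_iU_i(z)\frac{y^i}{x-y}.
$$
By Lagrange interpolation, $\sum_yy^k/D'(y)$ is $0$ for $0\le k\le2$ and $1$ for $k=3$.
Therefore
$$
\sum_{y\ne x}w(x,y)\frac{y^i}{x-y}=\frac{72}{D'(x)}\sum_y\frac{(x-y)y^i}{D'(y)}=
\begin{cases}
0&\text{if }i=0,1,\\
-72/D'(x)&\text{if }i=2.
\end{cases}
$$
If $0\le l_2\le N$, then $P_{l_2}P_N'$ has degree less than $2N$, so $U_i=0$ for $i\ge2$ and \eqref{eq5:sum} vanishes.
If $l_2=N+1$, then $U_2=N$ and $U_i=0$ for $i>2$.
As $P_{3N}(z)=P_3(x)$ for $z\in R_x$, we obtain
$$
\nu_N(\chi_{(3N,N+1)})=-576N^2\sum_x\frac{P_3(x)}{D'(x)}=-576N^2.\qedhere
$$
\end{proof}

For arbitrary $m$, relations exist by a dimension count.

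\begin{prop}\label{prop5:count}
For every $m\ge2$ and $N\ge0$ there are an integer $q$ and a $W$-invariant balanced function $\nu$ on $T[q]\subset\SO(2m)$ such that $\nu(\chi_l)=0$ whenever $0\le l_m\le N$.
\end{prop}

\begin{proof}
The rational valued functions on $T[q]$ that are invariant under $W$ and under the power maps by $\Z_q^\times$ form a space of dimension at least $q^m/(2^mm!\,\varphi(q))$.
For such $\nu$ the number $\nu(\chi_l)$ is rational, by Galois invariance.
We impose the $(N+1)(2mq)^{m-1}$ linear conditions
$$
\nu(\chi_l)=0\qquad\text{for }0\le l_m\le N\text{ and }0\le l_1,\dots,l_{m-1}<2mq.
$$
Since $q/\varphi(q)$ is unbounded, for a suitable $q$ there is a nonzero solution, which we may take to be integral.
By \eqref{eq2:recurrence}, the function $\nu(\chi_l)$ is annihilated by $(S_i^q-1)^{2m}$ for each $i$, so it vanishes whenever $0\le l_m\le N$.
The case $l=(m-1,\dots,1,0)$ shows that $\nu$ has sum zero.
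\end{proof}

\section{Manifolds isospectral on tensors of bounded rank}\label{sec:main}

We now combine Sections~\ref{sec:transfer} and \ref{sec:families}.
Highest weights will be ordered coordinatewise.

\begin{lemma}\label{lem6:spheres}
Let $m\ge2$, $n\ge2m+1$ and $J\ge1$, and let $\nu$ satisfy the conclusion of Proposition~\ref{prop5:count}.
There is a minimal $\tau$ with $\nu(Z_\tau)\ne0$.
For any such $\tau$ there are $n$-manifolds $M_0,\dots,M_J$, covered by $S^{2m-1}\times\Hy^2\times\R^{n-2m-1}$, that are isospectral for every operator on a bundle of type $(m-1,N)$, and on which the Bochner Laplacian on traceless tensors of symmetry type $\tau$ has pairwise distinct spectra.
\end{lemma}

\begin{proof}
Since $\nu$ is nonzero and $W$-invariant, some $\nu(\chi_l)$ is nonzero.
By Proposition~\ref{prop4:generic}, $\nu(Z_\tau)\neq0$ for sufficiently generic $\tau$, so a minimal $\tau$ exists.

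We apply Theorem~\ref{thm3:transfer} with $X=S^{2m-1}$, $G=\SO(2m)$ and $A=T[q]$.
For $Y$ we take the hyperbolic surface of Lemma~\ref{lem3:base} times a flat torus of dimension $n-2m-1$.
Restricting the fiber to $K\times\Ot(n-2m+1)$ decomposes any natural bundle on $X\times Y$ into parallel summands $E_{\tau'}\boxtimes E'$.

If the bundle has type $(m-1,N)$, then $\tau'_{m-1}\le N$ by \eqref{eq2:branching}.
So every representation of $G$ occurring in its sections has highest weight $\Lambda$ with $|\Lambda_m|\le N$.
As $\nu$ is $W$-invariant, it takes on the character of this representation the value $\frac12\nu(\chi_l)$, where $l_m=|\Lambda_m|$, and this is zero.
Thus part (i) of the theorem applies.

Now take the bundle of traceless tensors of symmetry type $\tau$, with highest weight $(\tau,0,\dots,0)$.
By \eqref{eq2:branching}, every $\tau'$ that occurs satisfies $\tau'\le\tau$.
The type $\tau$ itself occurs exactly once, because \eqref{eq2:branching} forces each intermediate highest weight in the chain $\SO(n)\supset\dots\supset\SO(2m-1)$ to be $(\tau,0,\dots,0)$.
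This summand consists of the traceless tensors of type $\tau$ on $X$, so its factor $E'$ is trivial.
By the minimality of $\tau$, part (ii) applies.
\end{proof}

We are ready to prove the main result of the paper.

\begin{thm}\label{thm6:main}
For all $n\ge5$, $N\ge1$ and $J\ge1$ there are closed connected locally symmetric $n$-manifolds $M_0,\dots,M_J$ with the following properties.
\begin{enumerate}
\item[(i)] Every natural strongly elliptic operator on a bundle of type $(1,N)$ has the same spectrum on all of them.
This includes all such operators on forms and on tensors of rank at most $N$.
\item[(ii)] The spectra of the Bochner Laplacian on traceless symmetric tensors of rank $N+1$ are pairwise distinct.
\end{enumerate}
In particular, for $n\ge5$ there is no finite collection of natural operators whose spectra determine $n$-manifolds up to strong isospectrality.
\end{thm}

\begin{proof}
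We use Lemma~\ref{lem6:spheres} with $m=2$ and $\nu=\nu_N$.
Here $\tau$ is a single integer and $B_\tau=\{0,\dots,\tau\}$.
By \eqref{eq2:heat} and Proposition~\ref{prop5:explicit}, $\nu_N(Z_\tau)=0$ for $\tau\le N$, whereas
$$
\nu_N(Z_{N+1})=e^{\kappa t}\sum_{l_1>N+1}\nu_N(\chi_{(l_1,N+1)})\,e^{-(l_1^2+(N+1)^2)t}.
$$
This is nonzero, because of the term $l_1=3N$.
So $\tau=N+1$ is minimal, and (i) and (ii) follow.
The last assertion holds because finitely many natural bundles always have type $(1,N)$ for some $N$.
\end{proof}

Proposition~\ref{prop5:count} and Lemma~\ref{lem6:spheres}, with $m=r+1$, give at once the following result for infinite collections of bundles.

\begin{thm}\label{thm6:infinite}
Let $r\ge1$, $N\ge0$ and $n\ge2r+3$.
There are arbitrarily large families of closed connected locally symmetric $n$-manifolds that are isospectral for every operator on a bundle of type $(r,N)$ and are pairwise not strongly isospectral.
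For $n\ge7$ they can thus be chosen isospectral on all forms and on symmetric tensors of all ranks.
\end{thm}

We close the section with an application in which the fiber is flat.

\begin{thm}\label{thm6:flat}
There are arbitrarily large families of closed connected flat manifolds that are $p$-isospectral for all $p$ and pairwise not strongly isospectral.
The same holds for closed connected $4$-manifolds covered by $\R^2\times\Hy^2$.
\end{thm}

\begin{proof}
Let $\omega=e^{\pi i/3}$, $X=\C/\Z[\omega]$ and $A=\langle\omega\rangle$, and let $G=X\rtimes A$ be generated by $A$ and the translations.
Define a balanced function on $A$ by
$$
\nu(1)=0,\qquad\nu(\omega^{\pm1})=1,\qquad\nu(\omega^{\pm2})=-3,\qquad\nu(-1)=4.
$$
If an irreducible representation of $G$ is nontrivial on the translations, then $A$ permutes its weight spaces freely.
Its character then vanishes on $A\smallsetminus\{1\}$ and is annihilated by $\nu$.
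The other irreducible representations are the characters $a\mapsto a^s$, and $\sum_a\nu(a)a^s$ equals $0$ for $|s|\le1$ and $6$ for $|s|=2$.

We apply Theorem~\ref{thm3:transfer} with either choice of $Y$ in Lemma~\ref{lem3:base}.
The rotations of $X$ act on the fiber of a bundle of forms on $X\times Y$ with weights $|s|\le1$, so part (i) applies to forms.
In the bundle of traceless symmetric $2$-tensors, the weights $\pm2$ make up the bundle $E_0$ of such tensors on $X$, and the remaining weights satisfy $|s|\le1$.
Since $\nu(Z_{E_0})=12$, part (ii) applies.
\end{proof}

\section{$\tau$-isospectrality}\label{sec:tau}

In this last section $m=3$.
We return to the simplest pair of lens spaces in \cite{LMR} and confirm the conjecture made at the end of that paper.
Theorem~\ref{thm4:one} does not settle it, since the excluded hyperplanes contain infinitely many highest weights.

\begin{thm}\label{thm7:conj}
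The lens spaces $L(49;1,6,15)$ and $L(49;1,6,20)$ are $\tau$-isospectral for only finitely many irreducible representations $\tau$ of $\SO(5)$.
\end{thm}

\begin{proof}
Multiplying the parameters by $8$, we write these spaces as $L(49;1,8,22)$ and $L(49;1,8,13)$.
Let $\Gamma,\Gamma'$ be the groups, let $\nu=1_\Gamma-1_{\Gamma'}$ and let $f(l)=\nu(\chi_l)$.
In each variable $f$ is annihilated by $(S_i^{49}-1)^6$, a recurrence of order $R=294$.
Suppose that $\nu(Z_\tau)=0$ for infinitely many $\tau$.

If one of these has $b_2>R^2$, then each point $(b_2+1,j)$ with $0\le j<R$ is the only point of $B_\tau$ of its norm.
By Lemma~\ref{lem4:shells} and the recurrence, $f(l_1,b_2+1,j)=0$ for all $l_1$ and $j$.
Otherwise $b_2$ is bounded and $b_1$ is unbounded.
For large $b_1$, each point $(j,0)$ with $b_1-R<j\le b_1$ is the only point of $B_\tau$ of its norm, so $f(l_1,j,0)=0$ for all $l_1$ and $j$.
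Since $f$ is alternating, in both cases there is an integer $k$ such that
$$
f(x,y,k)=0\qquad\text{for all }x,y\in\Z.
$$

Let $\zeta=e^{2\pi i/49}$ and $\xi_a=\zeta^a+\zeta^{-a}$.
In each group, the only elements having both eigenvalues $\zeta$ and $\zeta^8$ are the given generator and its inverse.
Taking the coefficient of $\zeta^x\zeta^{8y}$ and using \eqref{eq2:chi}, we find
$$
\frac{\xi_{22k}}{(\xi_1-\xi_{22})(\xi_8-\xi_{22})}=\frac{\xi_{13k}}{(\xi_1-\xi_{13})(\xi_8-\xi_{13})}.
$$
Put $[a]=|1-\zeta^a|$, which depends only on $\pm a$ modulo $49$.
Since $|\xi_a-\xi_b|=[a+b][a-b]$, the last equation gives
\begin{equation}\label{eq7:units}
|\xi_{22k}|\,[12][5]=|\xi_{13k}|\,[23][19].
\end{equation}
If $7\mid k$, then $\xi_{22k}=\xi_{13k}\ne0$, and \eqref{eq7:units} is false because $[a]$ increases for $0<a\le24$.
If $7\nmid k$, we use $|\xi_a|=[4a]/[2a]$ to obtain
$$
[88k][26k][12][5]=[44k][52k][23][19].
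$$
The numbers $[a]$ with $1\le a\le24$ and $7\nmid a$ are multiplicatively independent (see \cite[\S8.1]{Wa}).
Hence $88k$ and $26k$ are congruent modulo $49$, up to sign and order, to $23$ and $19$.
Reducing modulo $7$ gives $4k\equiv\pm2$ and $2k\equiv\pm2$, a contradiction.
\end{proof}

\begin{rem}
The theorem does not extend to all the pairs in \cite{LMR}.
Consider their non-isometric pair $L(64;1,9,25)$, $L(64;1,-7,-23)$, and let $\tau=(b,b)$ with $b\equiv15\pmod{32}$.
Every term of \eqref{eq2:heat} has $l_2=b+1\equiv16\pmod{32}$.
For an element of order $64$ in either group, the $c_j$ are distinct and the second row of the determinant in \eqref{eq2:chi} vanishes, so the element contributes nothing.
The remaining elements form conjugate subgroups, since $(1,-7,-23)\equiv(1,25,9)\pmod{32}$.
Thus these lens spaces are $\tau$-isospectral for infinitely many $\tau$.
In particular, the hyperplanes in Theorem~\ref{thm4:one} cannot be replaced by a finite set.
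\end{rem}

The manifolds in each family of Theorem~\ref{thm6:main} are locally isometric and have a reducible universal cover of dimension at least five.
Our methods do not answer the following questions.

\begin{question}
For closed hyperbolic manifolds of a fixed dimension $n\ge3$, is there a finite collection of operators that detects strong isospectrality?
\end{question}

\begin{question}
Does Theorem~\ref{thm6:main}, for every $N$, hold in some dimension $n\le4$?
\end{question}

\begin{question}
Given a finite collection of operators in dimension $n\ge5$, are there always manifolds that are isospectral for all of them and not locally isometric?
\end{question}

\end{document}
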